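\documentclass[reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corollaryA}[theoremA]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Car}{\mathrm{C}}
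\newcommand{\dR}{\mathrm{dR}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{\underline{Pic}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\title{Wild fibers do not lift modulo $p^2$ when $p\geq 5$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Wild fibers, liftings, higher direct images, Picard schemes, elliptic surfaces}
\subjclass[2020]{Primary: 14D06, 14G17. Secondary: 14F17, 14F40, 14J27, 14K30}

\begin{document}

\begin{abstract}
Let $f\colon X\to Y$ be a separable fibration from a normal variety to a smooth variety in characteristic $p\geq 5$. We prove that if $f$ lifts modulo $p^2$, then $R^1f_*\O_X$ is torsion-free and, for $Y$ projective, contains no line bundle of positive degree. No semistability or normal crossing assumption is made. Over a curve, this is Raynaud's cohomological flatness theorem with liftability in place of characteristic zero. For fibered surfaces, it gives Koll\'ar's torsion-freeness and vanishing theorems. We deduce that a liftable surface which is not of general type has a smooth Picard scheme, so that no generalized Igusa surface lifts modulo $p^2$. Both results fail for $p=2,3$. Finally, we give a criterion, in terms of the Picard scheme, for the degeneration of the Hodge--de Rham spectral sequence of an elliptic surface with ordinary generic fiber in odd characteristic.
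\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article is about wild fibers, and about whether they can be lifted out of characteristic $p$. A fiber $F$ of a fibration $f\colon X\to Y$ over a curve is \emph{wild} if $h^0(F,\O_F)\geq 2$, that is, if $R^1f_*\O_X$ has torsion at $f(F)$. For $X$ normal, Raynaud proved that this never happens in characteristic zero \cite{Ray70}. In positive characteristic, wild fibers modify the canonical bundle formula \cite{BM}, and they are the main reason why an elliptic surface can have a singular Picard scheme \cite{Liedtke}.

\medskip

The basic examples go back to Igusa \cite{Igusa}. Let $E$ be an ordinary elliptic curve, and let $G=\Z/p\Z\subset E$ act faithfully on a smooth projective curve $Z$. Each fixed point gives a wild fiber of
\[
E\times^G Z=(E\times Z)/G\longrightarrow Z/G.
\]
In Igusa's surface, $p=2$ and $G$ acts on an elliptic curve $Z$ by $-1$. Katsura and Ueno gave examples for every $p$ \cite{KU}. More recently, Fong, Maccan and Modin \cite{FMM} studied \emph{generalized Igusa surfaces}, the smooth projective surfaces whose automorphism group has positive dimension and whose Picard scheme is singular. They show that all of them have the above form, once $G$ is allowed to be a finite subgroup scheme of any elliptic curve and $Z$ a $G$-normal curve, and that all of them have wild fibers.

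\medskip

Since the work of Deligne and Illusie \cite{DI}, many pathologies of characteristic $p$ are known to disappear for varieties that lift modulo $p^2$. For morphisms, the natural statements to look for are Koll\'ar's theorems on higher direct images \cite{Kollar}. The known analogues assume that the morphism and its lifting are semistable, see \cite{Illusie,Langer}, and this excludes wild fibers from the start. The first examples are not encouraging: Igusa's surface lifts to the Witt vectors together with its fibration, and there are similar surfaces for $p=3$, although their dimension is then smaller than $p$. We show that these two primes are the only exceptions.

\subsection{Fibrations and their liftings}

We work over an algebraically closed field $k$ of characteristic $p>0$, and write $W_2=W(k)/p^2$. A \emph{lifting} of a $k$-scheme $X$ is a flat $W_2$-scheme $\wt X$ with reduction $X$.

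A \emph{fibration} is a proper morphism $f\colon X\to Y$ from a normal variety to a smooth variety such that $f_*\O_X=\O_Y$ and such that $L=k(X)$ is separable over $K=k(Y)$. The last condition is automatic when $Y$ is a curve. We say that $f$ is \emph{generically liftable} if $X$ has a lifting $\wt X$ for which the reduction map
\begin{equation}\tag{$\star$}\label{eq:star}
H^0(X_K,\O_{\wt X})\longrightarrow H^0(X_K,\O_X)=K
\end{equation}
is surjective, where $X_K$ is the generic fiber. This holds if $f$ lifts to a morphism $\wt X\to\wt Y$, or merely if it does so over a dense open subset of $Y$.

\subsection{The main results}

\begin{theoremA}\label{thm:A}
Assume that $p\geq5$, and let $f\colon X\to Y$ be a generically liftable fibration. Then the following hold:
\begin{enumerate}
\item The sheaf $R^1f_*\O_X$ is torsion-free.
\item If $Y$ is projective and $\cA$ is a line bundle of positive degree with respect to some polarization of $Y$, then $\Hom(\cA,R^1f_*\O_X)=0$.
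\item The morphism $f$ lifts to a morphism $\wt X\to\wt Y$, for some lifting $\wt Y$ of $Y$.
\end{enumerate}
\end{theoremA}

Nothing is assumed on the singularities or the multiplicities of the fibers, and the bound on $p$ does not depend on the dimension. The bound is optimal, and it is not enough to lift $X$ alone (Example~\ref{ex:sharp}). Over a curve, we obtain:

\begin{corollaryA}\label{cor:B}
In Theorem~\ref{thm:A}, let $Y$ be a curve. Then $f$ has no wild fiber. If moreover $X$ is a smooth projective surface, then the sheaves $R^if_*\omega_X$ are locally free, and
\[
H^1(Y,R^if_*\omega_X\otimes\cA)=0
\]
for every $i$ and every ample line bundle $\cA$.
\end{corollaryA}

On a surface of Kodaira dimension one, condition \eqref{eq:star} turns out to hold for every lifting. This has the following consequence for Picard schemes.

\begin{theoremA}\label{thm:C}
Assume that $p\geq 5$, and let $S$ be a smooth projective surface which has a lifting.
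\begin{enumerate}
\item If $\kappa(S)=1$, then the elliptic fibration of $S$ lifts and has no wild fiber.
\item If $S$ is not of general type, then $\Pic_S$ is smooth.
\end{enumerate}
In particular, no generalized Igusa surface lifts modulo $p^2$.
\end{theoremA}

Part (2) fails for $p=2,3$, and it fails for surfaces of general type for every $p$ (Remark~\ref{rem:sharp}).

\medskip

The local estimate behind Theorem~\ref{thm:A} also applies without a lifting, and it then controls de Rham cohomology. As in \cite{FMM}, we write $(\Pic^0_X)_{\rm inf}=\Pic^0_X/(\Pic^0_X)_{\rm red}$.

\begin{theoremA}\label{thm:D}
Assume that $p\geq3$. Let $X$ be a smooth projective variety with a fibration over a curve, such that Frobenius is injective on $H^1(X_K,\O)$. Then the following are equivalent:
\begin{enumerate}
\item $\dim H^1_{\dR}(X)=h^0(X,\Omega^1_X)+h^1(X,\O_X)$.
\item All global $1$-forms on $X$ are closed, and $(\Pic^0_X)_{\rm inf}$ is of multiplicative type.
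\end{enumerate}
In particular, let $S$ be an elliptic surface whose $j$-invariant is not a $p$-th power, or a generalized Igusa surface $E\times^GZ$ with $E$ ordinary. Then the Hodge--de Rham spectral sequence of $S$ degenerates at $E_1$ if and only if $(\Pic^0_S)_{\rm inf}$ is of multiplicative type.
\end{theoremA}

The closest earlier results concern a constant finite group acting on a smooth curve. Garnek proved that, for $p\geq3$, the action is weakly ramified if it lifts modulo $p^2$ or if the Hodge--de Rham sequence splits equivariantly \cite{Garnek}. Cornelissen and M\'ezard determined which weakly ramified actions lift beyond characteristic $p$ \cite{CM}. Our proof of Theorem~\ref{thm:A}(1) has two steps which parallel these results, although a general wild fiber comes with no group action. First, the Deligne--Illusie construction and a count of pole orders show that Frobenius is injective on the torsion of $R^1f_*\O_X$. This produces an \'etale cover of $X$ on which the torsion disappears. Second, the Galois group of this cover acts on a lifted discrete valuation ring, which forces its order to be prime to $p$. For other obstructions to lifting surfaces of special type, in characteristics two and three, see \cite{Partsch,Schroer}.

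Our methods are limited to degree one: we prove nothing about $R^if_*\O_X$ for $i\geq2$. Theorem~\ref{thm:D} also leaves out elliptic surfaces with supersingular generic fiber, whereas Theorems~\ref{thm:A} and~\ref{thm:C} include them.

\subsection{Structure of the article}

In Section~\ref{sec:prelim}, we adapt the Deligne--Illusie construction to normal schemes, and we show that wild automorphisms of discrete valuation rings do not lift. Section~\ref{sec:forms} contains the local estimate (Proposition~\ref{prop:estimate}). We prove Theorem~\ref{thm:A} and Corollary~\ref{cor:B} in Section~\ref{sec:direct}, and Theorems~\ref{thm:C} and~\ref{thm:D} in Section~\ref{sec:picard}.

\section{Preliminaries}\label{sec:prelim}

Besides varieties, we need their localizations and strict henselizations. We therefore allow $X$ and $Y$, in the definition of a fibration, to be noetherian integral schemes which are limits, with affine transition maps, of schemes \'etale over a variety. We still require $X$ to be normal and $Y$ to be regular.

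Differential forms are taken over $k$, and $\Car$ denotes the Cartier operator on closed $1$-forms. Over $K$ or $L$, its kernel consists of the exact forms. Since $L/K$ is separable, $\Omega^\bullet_K$ is a subcomplex of $\Omega^\bullet_L$. An additive map $u$ is \emph{$p$-linear} if $u(ax)=a^pu(x)$.

\subsection{Liftings modulo $p^2$}\label{sub:liftings}

Let $f\colon X\to Y$ be a fibration and let $\wt X$ be a lifting of $X$. The exact sequence $0\to\O_X\xrightarrow{p}\O_{\wt X}\to\O_X\to0$ gives a connecting map
\[
\beta\colon \O_Y\longrightarrow R^1f_*\O_X .
\]
If $\wt g_i$ are local lifts of $g$, then $\beta(g)$ is the class of the cocycle $(\wt g_j-\wt g_i)/p$. Hence $\beta$ is a $k$-derivation, and \eqref{eq:star} is surjective if and only if $\beta$ vanishes at the generic point. In that case $\wt K=H^0(X_K,\O_{\wt X})$ is a lifting of $K$.

\begin{lemma}\label{lem:extend}
If \eqref{eq:star} is surjective and $R^1f_*\O_X$ is torsion-free, then $\wt Y=(Y,f_*\O_{\wt X})$ is a lifting of $Y$, and $f$ lifts to $\wt X\to\wt Y$.
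\end{lemma}

\begin{proof}
The map $\beta$ takes torsion values, so it is zero. Thus $0\to\O_Y\xrightarrow{p}f_*\O_{\wt X}\to\O_Y\to0$ is exact.
\end{proof}

\begin{remark}\label{rem:etale}
\'Etale $X$-schemes and their morphisms lift uniquely over $\wt X$, and so do their limits. Let $X'$ be such a limit, with $X'_K=X_K\otimes_KK'$ for a separable algebraic extension $K'/K$. Over $K$, the lifting of $X'$ is obtained by base change along the \'etale lifting $\wt K\to\wt K'$. So every element of $K'$ lifts, that is, $X'$ inherits condition \eqref{eq:star} over $K'$.
\end{remark}

\subsection{The Deligne--Illusie construction on a normal scheme}

We view $L$ and $\Omega^1_L$ as constant sheaves on $X$, and we let $\Omega'\subset\Omega^1_L$ be the image of $\Omega^1_X$. It is a coherent sheaf, which equals $\Omega^1_X$ if $X$ is regular. For a section $\phi$ of $L/\O_X$ and $\eta\in\Omega^1_L$, we write
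\[
\eta\equiv d\phi
\]
if $\eta-d\phi_i$ is a section of $\Omega'$ for all local representatives $\phi_i\in L$ of $\phi$. The next lemma is the degree one part of the construction in \cite[Th\'eor\`eme 2.1]{DI}, arranged so that it needs Frobenius liftings only in codimension one.

\begin{lemma}\label{lem:DI}
Let $f\colon X\to Y$ be a generically liftable fibration. There exist $p$-linear maps $\zeta\colon\Omega^1_L\to\Omega^1_L$ and $h\colon\Omega'\to L/\O_X$ such that:
\begin{enumerate}
\item $\zeta(\omega)$ is closed, $\Car\zeta(\omega)=\omega$, and $\zeta(\Omega^1_K)\subset\Omega^1_K$;
\item $\zeta(\omega)\equiv dh(\omega)$ for every local section $\omega$ of $\Omega'$;
\item if this section lies in $\Omega^1_K$, then $h(\omega)$ vanishes on the generic fiber.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\wt L$ be the generic stalk of $\O_{\wt X}$. Extend a separating transcendence basis of $K$ to one of $L$, and lift its elements to $\wt K$ and $\wt L$ respectively. There is a unique lifting $\Phi$ of Frobenius to $\wt L$ which raises these lifts to the $p$-th power, and it preserves $\wt K$. Write $\Phi(\wt a)=\wt a^{\,p}+p\,\delta(\wt a)$ with $\delta(\wt a)\in L$. The map $\zeta=d\Phi/p$ is given by
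\begin{equation}\label{eq:zeta}
\zeta(b\,da)=b^p\big(a^{p-1}da+d\delta(\wt a)\big),
\end{equation}
and it satisfies (1).

Given a local section $\omega=\sum b_i\,da_i$ with $a_i,b_i\in\O_X$, choose lifts $\wt a_i\in\O_{\wt X}$ and set
\[
h(\omega)=\sum b_i^p\,\delta(\wt a_i)\pmod{\O_X}.
\]
As $X$ is normal, independence of the choices can be checked modulo $\O_{X,\xi}$ at each point $\xi$ of codimension one. The ring $\O_{X,\xi}$ is regular, so Frobenius has a lifting $\Phi_\xi$ to $\O_{\wt X,\xi}$, which extends to $\wt L$. Two liftings of Frobenius differ by a derivation: we have $\Phi(\wt a)-\Phi_\xi(\wt a)=p\,u(da)$ for a $p$-linear map $u\colon\Omega^1_L\to L$. Therefore $\sum b_i^p\delta(\wt a_i)$ is congruent modulo $\O_{X,\xi}$ to $u(\omega)$, which depends only on $\omega$.

Now (2) follows from \eqref{eq:zeta}. For (3), on the generic fiber we may take $a_i,b_i\in K$ and $\wt a_i\in\wt K$, and then $\delta(\wt a_i)\in K$.
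\end{proof}

\subsection{Wild automorphisms}

For $R=k[[z]]$, the following statement is close to the results of \cite{CM,Garnek} recalled above. We need imperfect residue fields as well, so we give a direct proof.

\begin{lemma}\label{lem:wildaut}
Let $R$ be a discrete valuation ring of characteristic $p\geq5$, and let $\wt R$ be a flat $\Z/p^2$-algebra with $\wt R/p=R$. Let $\sigma$ be an automorphism of $\wt R$ with $\sigma^p=1$, acting trivially on the residue field. Then $\sigma$ acts trivially on $R$.
\end{lemma}

\begin{proof}
Let $v$ be the valuation of $R$, let $z\in\wt R$ lift a uniformizer, and put $D=\sigma-1$. Suppose that $D\neq0$ on $R$, and let $s$ be the minimum of $v(Dx)-v(x)$ over all nonzero $x\in R$. The residue of $\sigma(x)/x$ is a $p$-th root of unity, hence equal to $1$. So $s\geq1$.

For $n\geq0$, consider the ideals
\[
J_n=z^n\wt R+p\,z^{\max(n-s-1,\,0)}\wt R .
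\]
We have $J_aJ_b\subset J_{a+b}$, and also $D\wt R\subset J_s$, $Dz\in J_{s+1}$ and $p\in J_{s+1}$. The rule $D(ab)=\sigma(a)Db+(Da)b$ then gives $DJ_n\subset J_{n+s}$ for all $n$.

Choose an element of $R$ realizing the minimum $s$, say of valuation $e$, and lift it to $x\in z^e\wt R$. Expanding $(1+D)^px=x$ yields
\[
p\,y=-D^px\in J_{e+ps},\qquad\text{where }y=\sum_{0<i<p}\tfrac1p\tbinom pi D^ix .
\]
The image of $y$ in $R$ has valuation $e+s$. On the other hand, $J_n\cap p\wt R=p\,z^{n-s-1}\wt R$ for $n>s$, because $R$ is a domain. By flatness, we get $e+s\geq e+ps-s-1$, that is, $(p-2)s\leq1$. This is impossible for $p\geq5$.
\end{proof}

\subsection{Setup}\label{sub:setup}

A \emph{local fibration} is a fibration $X\to\Spec R$, where $R$ is a discrete valuation ring. We denote by $t$ a uniformizer of $R$, by $\kappa$ the residue field, and by $\cT\subset H^1(X,\O_X)$ the torsion submodule, which has finite length. We call
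\[
\cP=H^0(X,\O_X[1/t]/\O_X)
\]
the module of \emph{principal parts}. It consists of the global sections of $L/\O_X$ that vanish on $X_K$. The long exact sequence of cohomology gives
\begin{equation}\label{eq:PT}
0\longrightarrow K/R\longrightarrow\cP\longrightarrow\cT\longrightarrow0,
\end{equation}
and Frobenius acts on $\cT$ through $\phi\mapsto\phi^p$.

A form $\eta\in\Omega^1_K$ is \emph{integral} if it is a global section of $\Omega'$. As $X$ is proper over $R$, the integral forms make up a finitely generated $R$-module containing $\Omega^1_R$.

\section{Differential forms along a wild fiber}\label{sec:forms}

In this section, $X\to\Spec R$ is a local fibration. We do not assume that it lifts.

\subsection{Orders of poles}

For $g\in K$, let $\ord(g)$ be the order of its pole, so that $\ord(t)=-1$. Choose units $x_2,\dots,x_d\in R$ whose residues form a separating transcendence basis of $\kappa$ over $k$, and put $x_1=t$. Then $x_1,\dots,x_d$ is a $p$-basis of $K$. We set
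\[
\ord\Big(\sum a_i\,\frac{dx_i}{x_i}\Big)=\max_i\ord(a_i).
\]

\begin{lemma}\label{lem:field}
The following hold:
\begin{enumerate}
\item For every $g\in K$, there exists $g_0\in K$ with $\ord(g-g_0^p)=\ord(dg)\leq\ord(g)$. If $\kappa=k$ and $dg\neq0$, then $\ord(dg)$ is prime to $p$.
\item For every closed form $\eta\in\Omega^1_K$, we have $\ord(\eta)\geq p\ord(\Car\eta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every $g\in K$ has a unique expansion $g=\sum_\alpha g_\alpha^px^\alpha$ with $0\leq\alpha_i<p$. Since the residues of $x_2,\dots,x_d$ form a $p$-basis of $\kappa$, we have $\ord(g)=\max_\alpha(p\ord(g_\alpha)-\alpha_1)$. The coefficient of $dx_i/x_i$ in $dg$ is $\sum_\alpha\alpha_ig_\alpha^px^\alpha$. So $\ord(dg)$ is the same maximum taken over $\alpha\neq0$, which gives (1). For (2), the Cartier operator sends a closed form $\sum a_i\,dx_i/x_i$ to $\sum (a_i)_0\,dx_i/x_i$.
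\end{proof}

For each component $\Theta$ of the closed fiber, let $v_\Theta$ be the corresponding valuation of $L$, normalized by $v_\Theta(t)=1$. As $X$ is normal, a nonzero $\phi\in\cP$ has a pole along some $\Theta$. We let $\ord(\phi)>0$ be the largest of the numbers $-v_\Theta(\phi)$, and we give order $0$ to the zero principal part. These orders lie in a discrete subset of $\mathbb{Q}$.

The \emph{order} of a class in $\cT$ is the least order of a representative in $\cP$. Since $\cT$ is finitely generated, these orders are bounded. We define
\[
\theta=\max_{\tau\in\cT}\ord(\tau),\qquad
n=\max_{\eta\text{ integral}}\ord(\eta),\qquad
j=\begin{cases}\lfloor\theta\rfloor+1&\text{if $X$ is regular,}\\ \lceil\theta\rceil+1&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:clear}
Let $\eta\in\Omega^1_K$ and $\phi\in\cP$ satisfy $\eta\equiv d\phi$ and $\ord(\phi)\leq\theta$. Then $\ord(\eta)\leq n+j$.
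\end{lemma}

\begin{proof}
It suffices to show that $t^j\eta$ is integral. For a local representative $\phi_i$ of $\phi$, we have
\[
t^jd\phi_i=d(t^j\phi_i)-j\,t^{j-1}\phi_i\,dt .
\]
If $j-1\geq\theta$, then $t^{j-1}\phi_i$ is regular, and the right-hand side lies in $\Omega'$. If $X$ is regular, then $\Omega'$ is locally free and we may check regularity at the generic point of each $\Theta$. There $t^j\phi_i$ vanishes because $j>\theta$, while $dt/t$ has at most a simple pole.
\end{proof}

\subsection{The main estimate}

\begin{proposition}\label{prop:estimate}
With the notation above, the following hold:
\begin{enumerate}
\item If $n\leq0$, then Frobenius is injective on $\cT$.
\item Assume that $p\geq5$, or that $p=3$, $X$ is regular and $\kappa=k$. Suppose that some integral form of order $n$ can be written as $\Car\eta$, where $\eta\in\Omega^1_K$ is closed and $\eta\equiv d\psi$ for some $\psi\in\cP$. Then $n\leq0$.
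\end{enumerate}
\end{proposition}

\begin{proof}
We start with an observation. Let $\phi\in\cP$ be nonzero and of least order in its class, and suppose that $\phi^p=g+\phi'$ with $g\in K$ and $\ord(\phi')<p\ord(\phi)$. Then
\begin{equation}\label{eq:obs}
dg\equiv-d\phi'\qquad\text{and}\qquad\ord(dg)=p\ord(\phi).
\end{equation}
The congruence is clear, and $\ord(dg)\leq\ord(g)=p\ord(\phi)$. If the inequality were strict, Lemma~\ref{lem:field} would give $g_0\in K$ such that $(\phi-g_0)^p=(g-g_0^p)+\phi'$ has order less than $p\ord(\phi)$. This contradicts the minimality of $\phi$.

(1) If a nonzero class is killed by Frobenius, then \eqref{eq:obs} applies with $\phi'=0$. It gives an integral form $dg$ of positive order.

(2) Suppose that $n\geq1$. By \eqref{eq:PT}, we can subtract an element $g\in K$ from $\psi$, and $dg$ from $\eta$, so that $\ord(\psi)\leq\theta$. This does not change $\Car\eta$. By Lemmas~\ref{lem:field} and~\ref{lem:clear}, we have $pn\leq\ord(\eta)\leq n+j$. Hence
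\begin{equation}\label{eq:first}
(p-1)n\leq j .
\end{equation}
We claim that moreover
\begin{equation}\label{eq:second}
p\theta\leq n+j .
\end{equation}
This is clear if $\theta=0$. Otherwise, take a class of order $\theta$ and a representative $\phi$ of that order. By the definition of $\theta$, we can write $\phi^p=g+\phi'$ with $g\in K$ and $\ord(\phi')\leq\theta$. Then \eqref{eq:obs} and Lemma~\ref{lem:clear} give \eqref{eq:second}. If $\kappa=k$, we also see from Lemma~\ref{lem:field} that $p\theta=\ord(dg)$ is prime to $p$, so $\theta$ is not a positive integer.

From \eqref{eq:first} and \eqref{eq:second}, we obtain
\[
j\geq p-1\qquad\text{and}\qquad j\geq(p-1)\theta .
\]
If $p\geq5$, then $j\geq4$ and $j\geq4\theta>4(j-2)$, which is absurd. In the remaining case, $j=\lfloor\theta\rfloor+1\geq2$. So $\theta\geq1$ and $\theta$ is not an integer, whence $j<\theta+1\leq2\theta$. This is again a contradiction.
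\end{proof}

\section{The first direct image of a liftable fibration}\label{sec:direct}

\subsection{Torsion-freeness}

Let $X\to\Spec R$ be a local fibration with $R$ strictly henselian. For a finite separable extension $K'/K$, let $R'$ be the normalization of $R$ in $K'$, and let $X'$ be the normalization of $X$ in the field $L\otimes_KK'$. Then $X'\to\Spec R'$ is again a local fibration over a strictly henselian ring. We call $K'/K$ \emph{admissible} if $X'\to X$ is \'etale.

\begin{lemma}\label{lem:admissible}
The following hold:
\begin{enumerate}
\item There is a largest admissible extension of $K$, and it is Galois.
\item If $\cT\neq0$ and Frobenius is injective on $\cT$, then $K$ has a nontrivial admissible extension.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Composita and conjugates of admissible extensions are admissible, so it suffices to bound their degrees. Fix a component $\Theta$ of the closed fiber of $X$, and a component $\Theta'\subset X'$ above it. The ring $\O_{X',\Theta'}$ dominates $R'$ and is unramified over $\O_{X,\Theta}$. Hence the ramification index of $R'/R$ divides the multiplicity of $\Theta$. The residue field $\kappa'$ of $R'$ is purely inseparable over $\kappa$, and it lies in the separable extension $\kappa(\Theta')$ of $\kappa(\Theta)$. It is therefore contained in the algebraic closure of $\kappa$ in $\kappa(\Theta)$, which is finite over $\kappa$. As $R'$ is finite over $R$, this bounds $[K':K]$.

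(2) Write $\mathrm{Fr}$ for the Frobenius of $\cT$. For large $r$, we have $\mathrm{Fr}^r(t\tau)=t^{p^r}\mathrm{Fr}^r(\tau)=0$. So $t\cT=0$, and $\cT$ is a $\kappa$-vector space. The $\kappa$-spans of the sets $\mathrm{Fr}^r(\cT)$ are nonzero and decrease. They stabilize at a nonzero subspace spanned by its image under $\mathrm{Fr}$. Since $\kappa$ is separably closed, this subspace has a basis of fixed vectors \cite[Proposition 4.1.1]{Katz}.

Thus there exists $\phi\in\cP$, not in $K/R$, such that $\phi^p-\phi$ is the principal part of some $g\in K$. Set $K'=K[z]/(z^p-z-g)$. For each local representative $\phi_i$, the element $w=z-\phi_i$ satisfies $w^p-w\in\O_X$. So the normalization of $X$ in $L\otimes_KK'$ is \'etale over $X$. If $z^p-z-g$ had a root $z_0\in K$, then each $z_0-\phi_i$ would be regular by normality, and $\phi$ would lie in $K/R$. Hence $K'$ is a field of degree $p$ over $K$.
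\end{proof}

\begin{proposition}\label{prop:local}
Assume that $p\geq5$, and let $X\to\Spec R$ be a generically liftable local fibration. Then $\cT=0$.
\end{proposition}

\begin{proof}
By Remark~\ref{rem:etale} and flat base change, we may assume that $R$ is strictly henselian. Let $K'/K$ be the largest admissible extension, with Galois group $G$. The local fibration $X'\to\Spec R'$ is generically liftable, and $G$ acts on the lifting $\wt X'$, again by Remark~\ref{rem:etale}. Let $\cT'$ be the torsion submodule of $H^1(X',\O_{X'})$.

We apply Lemma~\ref{lem:DI} to $X'$. If $\omega\in\Omega^1_{K'}$ is integral, then $\zeta(\omega)\in\Omega^1_{K'}$ is closed, $h(\omega)$ is a principal part, $\zeta(\omega)\equiv dh(\omega)$, and $\Car\zeta(\omega)=\omega$. By Proposition~\ref{prop:estimate}, Frobenius is injective on $\cT'$. But $K'$ has no nontrivial admissible extension, by maximality. So $\cT'=0$ by Lemma~\ref{lem:admissible}.

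Lemma~\ref{lem:extend} now shows that $\wt R'=H^0(\wt X',\O)$ is a lifting of $R'$. The group $G$ acts on it, faithfully on $R'$, and trivially on the residue field, which is purely inseparable over $\kappa$. By Lemma~\ref{lem:wildaut}, $G$ has no element of order $p$. The trace therefore splits the map $H^1(X,\O_X)\to H^1(X',\O_{X'})$, and $\cT\subset\cT'=0$.
\end{proof}

In higher codimension, no lifting is needed.

\begin{lemma}\label{lem:codim2}
Let $f\colon X\to Y$ be any fibration. Then $R^1f_*\O_X$ has no associated point of codimension at least two.
\end{lemma}

\begin{proof}
We may assume that $Y=\Spec A$, with $(A,\mathfrak m)$ regular local of dimension at least two. We must show that the finite length module $M=H^0_{\mathfrak m}(R^1f_*\O_X)$ vanishes. Let $F$ be the closed fiber. As $H^1_{\mathfrak m}(A)=0$, the Leray spectral sequence with supports gives an exact sequence
\[
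0\longrightarrow H^1_F(X,\O_X)\longrightarrow M\longrightarrow H^2_{\mathfrak m}(A),
\]
compatible with Frobenius. The first term is the module of sections of $L/\O_X$ supported on $F$. A nonzero such section $\phi$ has a pole along a divisor, by normality. Then no fixed power of $\mathfrak m$ kills all the $\phi^{p^r}$, which contradicts the finite length of $M$.

So $M$ is a Frobenius stable submodule of $H^2_{\mathfrak m}(A)$. The latter vanishes if $\dim A>2$. If $\dim A=2$, let $u,v$ be regular parameters. A nonzero submodule contains the socle $[1/uv]$. If it is Frobenius stable, it contains $[1/(uv)^{p^r}]$ for all $r$, and so has infinite length. Hence $M=0$.
\end{proof}

\subsection{Line subsheaves}

The next argument multiplies degrees by $p$ until they become too large, as in Raynaud's proof of Kodaira vanishing in \cite{DI}. For the semistable case, compare \cite{Illusie,Langer}.

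\begin{proposition}\label{prop:negative}
Let $f\colon X\to Y$ be a generically liftable fibration over a polarized projective variety, such that $\cE=R^1f_*\O_X$ is torsion-free. Then no line bundle of positive degree has a nonzero map to $\cE$.
\end{proposition}

\begin{proof}
Let $\cF$ be the image of $f_*\Omega'$ in the constant sheaf $\Omega^1_L/\Omega^1_K$ on $Y$. It is coherent and torsion-free. The line bundles with a nonzero map to $\cE$ or to $\cF$ thus have degrees bounded above. Suppose that one of them has positive degree, and choose such an $\cA$ of maximal degree. A $p$-linear map out of $\cA$ is the same as a linear map out of $\cA^{\otimes p}$. So every $p$-linear map from $\cA$ to $\cE$ or $\cF$ is zero.

We work with a local generator $e$ of $\cA$ over an affine open set $V\subset Y$, and we use the identification
\[
\cE(V)=H^0(f^{-1}V,L/\O_X)/L .
\]

Assume first that there is a nonzero map $\cA\to\cE$, and represent the image of $e$ by a section $\phi$ of $L/\O_X$. The $p$-linear map $e\mapsto[\phi^p]$ to $\cE$ is zero, so $\phi^p$ is the image of some $b\in L$. Then $db$ is a section of $\Omega'$, and its class modulo $\Omega^1_K$ does not depend on the choice of $\phi$ or $b$. We get a $p$-linear map $e\mapsto db$ to $\cF$, which is zero. So $db\in\Omega^1_K$. This form is closed and killed by $\Car$, hence $b=g+c^p$ with $g\in K$ and $c\in L$. It follows that $\phi-c$ vanishes on $X_K$. So $[\phi]$ is torsion, which is a contradiction.

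Assume now that there is a nonzero map $\cA\to\cF$, and represent the image of $e$ by a section $\omega$ of $\Omega'$. Let $\zeta$ and $h$ be as in Lemma~\ref{lem:DI}. Since $\cE$ is torsion-free, part (3) of that lemma shows that $[h(\omega)]\in\cE(V)$ depends only on $e$. The $p$-linear map $e\mapsto[h(\omega)]$ is zero, so $h(\omega)$ is the image of some $b\in L$. Then
\[
\omega'=\zeta(\omega)-db
\]
is a closed section of $\Omega'$ with $\Car\omega'=\omega$. If $\omega$ changes by an element of $\Omega^1_K$, then $b$ changes by a function regular on $X_K$, so $\omega'$ changes by an element of $\Omega^1_K$. Thus $e\mapsto\omega'$ is a $p$-linear map to $\cF$, and it is zero. Hence $\omega'\in\Omega^1_K$ and $\omega=\Car\omega'\in\Omega^1_K$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Part (1) follows from Lemma~\ref{lem:codim2} and from Proposition~\ref{prop:local}, applied at each point of codimension one of $Y$. Then (2) is Proposition~\ref{prop:negative}, and (3) is Lemma~\ref{lem:extend}.
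\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
By Theorem~\ref{thm:A}, the sheaf $\cE=R^1f_*\O_X$ is locally free, so there is no wild fiber. If $X$ is a smooth projective surface, relative duality then gives $R^1f_*\omega_X=\omega_Y$ and $f_*\omega_X=\cE^\vee\otimes\omega_Y$. We have $H^1(Y,\omega_Y\otimes\cA)=0$, and $H^1(Y,f_*\omega_X\otimes\cA)$ is dual to $\Hom(\cA,\cE)=0$.
\end{proof}

\begin{example}\label{ex:sharp}
Let $E$ be an ordinary elliptic curve, and let $G=\Z/p\Z\subset E$ act faithfully on $\P^1$. The action has a fixed point, so
\[
f\colon S=E\times^G\P^1\longrightarrow\P^1/G
\]
has a wild fiber (see \cite{KU} or \cite[Theorem A]{FMM}). The surface $S$ is a $\P^1$-bundle over $E/G$, so it has a lifting for every $p$. Hence condition \eqref{eq:star} cannot be dropped.

For $p=2$ and $p=3$, the group $G$ acts on $\P^1_{W(k)}$ by $x\mapsto1-x$ and $x\mapsto1/(1-x)$ respectively. The quotient maps are $x^2-x$ and $(x^3-3x+1)/(x^2-x)$. Moreover, $G$ acts by translations on the canonical lifting of $E$. So $f$ lifts to $W(k)$, and Theorem~\ref{thm:A} fails for these two primes.
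\end{example}

\section{Singular Picard schemes}\label{sec:picard}

\subsection{Liftings of elliptic surfaces}

\begin{proposition}\label{prop:iitaka}
Let $f\colon S\to Y$ be a relatively minimal elliptic fibration of a smooth projective surface with $\kappa(S)=1$. Then \eqref{eq:star} is surjective for every lifting $\wt S$.
\end{proposition}

\begin{proof}
Let $m_iF_i=f^{-1}(y_i)$ be the multiple fibers. By \cite[Theorem 2]{BM}, there is a line bundle $\cM$ on $Y$ such that
\[
\omega_S=f^*\cM\otimes\O_S\Big(\sum a_iF_i\Big),\qquad 0\leq a_i<m_i .
\]
In particular $f_*\omega_S=\cM$, and $\kappa(S)=1$ means that $\deg\cM+\sum a_i/m_i>0$.

Let $\beta$ be the derivation of Section~\ref{sub:liftings}, and let $\tr\colon R^1f_*\omega_S\to\omega_Y$ be the trace map. For a local section $s$ of $\cM$, the map $g\mapsto\tr(\beta(g)s)$ is a derivation from $\O_Y$ to $\omega_Y$. So there is a linear map $b\colon\cM\to\O_Y$ with
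\[
\tr(\beta(g)s)=b(s)\,dg .
\]
By Serre duality on the generic fiber, it suffices to show that $b=0$.

We claim that $b$ vanishes at every $y_i$ with $a_i>0$. We drop the index $i$, localize at $y$, and choose a uniformizer $t$. On a small open set, write $t=ux^m$ with $u$ a unit and $x$ an equation of $F$, and lift $t$ to $\wt u\,\wt x^{\,m}$. Let $\wt u'\,\wt x'^{\,m}$ be a second such lift. On the overlap, $\wt x'=\wt e\,\wt x+pc$ with $\wt e$ a unit, and $\wt u'\,\wt e^{\,m}-\wt u$ is divisible by $p$. So the two lifts differ by an element of $p\,x^{m-1}\O_S$. Hence $\beta(t)$ is represented by a cocycle with values in $\O_S(-(m-1)F)$. Since $a>0$, every section $s$ of $\cM$ vanishes along $F$ as a section of $\omega_S$. Then $\beta(t)s$ is represented by a cocycle with values in $t\,\omega_S$, and the claim follows.

Thus $b$ is a section of $\cM^{-1}(-\sum_{a_i>0}y_i)$. This line bundle has degree at most $-\deg\cM-\sum a_i/m_i<0$, so $b=0$.
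\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
If $\kappa(S)\leq0$, then $\Pic_S$ is smooth for $p\geq5$ by \cite[Theorems 1.1 and 1.2]{Liedtke}. Assume that $\kappa(S)=1$, and let $\pi\colon S\to S_0$ be the map to the minimal model. Since $R\pi_*\O_S=\O_{S_0}$, the sheaf $\pi_*\O_{\wt S}$ defines a lifting of $S_0$, to which $\pi$ lifts. Neither $\Pic^0$ nor the wild fibers are affected by $\pi$, so we may assume that $S$ is minimal. As $p\geq5$, the Iitaka fibration $f\colon S\to Y$ is elliptic. Now (1) follows from Proposition~\ref{prop:iitaka} and Theorem~\ref{thm:A}.

For (2), we know that $\cL=R^1f_*\O_S$ is a line bundle, and $h^1(S,\O_S)=g(Y)+h^0(Y,\cL)$. If $h^0(Y,\cL)=0$, then $h^1(S,\O_S)=g(Y)\leq\dim\Pic_S$ and we are done. Assume that $h^0(Y,\cL)\neq0$.

Let $J\to Y$ be the N\'eron model of the Jacobian of $S_K$. By \cite[Theorem 3.1]{LLR}, the kernel and the cokernel of the canonical map $R^1f_*\O_S\to\Lie(J)$ have the same length at each point. Hence $\cL\cong\Lie(J)$. The invariants $c_4$, $c_6$ and the discriminant of $J_K$ are then regular sections of $\cL^{-4}$, $\cL^{-6}$ and $\cL^{-12}$. The discriminant is nonzero, so $\cL$ is trivial and $c_4$, $c_6$ are constant. Since $p\geq5$, it follows that $J_K\cong E\otimes_kK$ for an elliptic curve $E$ over $k$.

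A multisection of $f$ gives a finite map $S_K\to J_K$, and hence a morphism $S\to E$ which is not constant on the general fiber. The Albanese variety of $S$ therefore has dimension at least $g(Y)+1=h^1(S,\O_S)$, so $\Pic_S$ is smooth.

Finally, a surface with an automorphism group of positive dimension is not of general type, so (2) applies to generalized Igusa surfaces.
\end{proof}

\begin{remark}\label{rem:sharp}
For $p=2$, Igusa's surface lifts to $W(k)$. For $p=3$, pull back the lifted fibration of Example~\ref{ex:sharp} along a smooth double cover of $\P^1_{W(k)}$ branched away from the wild fiber. This gives a liftable elliptic surface with two wild fibers, whose Picard scheme is singular by \cite[Proposition 2.1]{Liedtke}. For every $p$, Godeaux--Serre quotients by $\Z/p\Z$ give surfaces of general type which lift to $W(k)$ and have a singular Picard scheme, see \cite[4.2.3]{Ray79}.
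\end{remark}

\subsection{The Hodge--de Rham spectral sequence}

On a smooth variety $X$, or on a localization of it such as $X_K$, the Hodge filtration and the conjugate filtration give exact sequences
\begin{align}
&0\longrightarrow H^0(X,\Omega^1_X)_{d=0}\longrightarrow H^1_{\dR}(X)\xrightarrow{\ q\ }H^1(X,\O_X),\label{eq:hodge}\\
&0\longrightarrow H^1(X,\O_X)\xrightarrow{\ \iota\ }H^1_{\dR}(X)\xrightarrow{\ V\ }H^0(X,\Omega^1_X).\label{eq:conj}
\end{align}
The maps $\iota$ and $V$ are semilinear, $q\circ\iota$ is Frobenius, and $V$ restricts to $\Car$ on closed forms.

For $X$ projective, the Lie algebra of $(\Pic^0_X)_{\rm inf}$ is $H^1(X,\O_X)/\Lie(\Pic^0_X)_{\rm red}$, and its $p$-operation is induced by Frobenius. So $(\Pic^0_X)_{\rm inf}$ is of multiplicative type if and only if Frobenius is bijective on this quotient.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Assume (2). The image of $q$ contains the image of Frobenius. It also contains $\Lie(\Pic^0_X)_{\rm red}$, which is pulled back from the Albanese variety, where $q$ is surjective. By assumption these two subspaces span $H^1(X,\O_X)$, so (1) follows from \eqref{eq:hodge}.

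Assume (1). By \eqref{eq:hodge} all global $1$-forms are closed, and by \eqref{eq:conj} the map $V$ is surjective. Let $f\colon X\to Y$ be the fibration, let $y\in Y$ be a closed point, and let $n$ be the integer attached in Section~\ref{sec:forms} to the local fibration over $\O_{Y,y}$. We claim that $n\leq0$.

Suppose that $n\geq1$. By Riemann--Roch, there is a form $\omega\in\Omega^1_K$ which is regular on $Y\setminus\{y\}$ and has a pole of order $n+1$ at $y$. Then $\ord(\omega)=n$. Since $\Omega^1_K$ has dimension one, $\omega$ is integral at $y$, and so it is a global form on $X$. Choose $x\in H^1_{\dR}(X)$ with $Vx=\omega$, and $\eta\in\Omega^1_K$ with $\Car\eta=\omega$. By \eqref{eq:conj} on $X_K$, we have
\[
x|_{X_K}=[\eta]+\iota(\gamma)\qquad\text{for some }\gamma\in H^1(X_K,\O).
\]
Let $U$ be the image of $H^1(X,\O_X)$ in $H^1(X_K,\O)$. Applying $q$, we see that Frobenius sends $\gamma$ into $U$. Frobenius is injective on $H^1(X_K,\O)$, and hence bijective on the finite-dimensional $k$-vector space $U$. So $\gamma\in U$. After subtracting an element of $\iota(H^1(X,\O_X))$ from $x$, we may therefore assume that $x|_{X_K}=[\eta]$.

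Represent $x$ on an affine cover by closed forms $\omega_i$ and a cocycle $(a_{ij})$ of regular functions. The last equality means that there are functions $\psi_i$, regular on the generic fiber of the corresponding open sets, with $\eta-\omega_i=d\psi_i$ and $\psi_i-\psi_j=\pm a_{ij}$. The $\psi_i$ define a principal part $\psi$ at $y$ with $\eta\equiv d\psi$. This contradicts Proposition~\ref{prop:estimate}(2), and the claim follows.

By Proposition~\ref{prop:estimate}(1), Frobenius is injective on the torsion of $R^1f_*\O_X$. It is injective on the generic stalk by assumption. So it is bijective on
\[
H^0(Y,R^1f_*\O_X)=H^1(X,\O_X)/H^1(Y,\O_Y).
\]
The Lie algebra of $(\Pic^0_X)_{\rm inf}$ is a quotient of this space, and (2) follows.

For a surface, (1) is equivalent to degeneration at $E_1$, by Serre duality, Poincar\'e duality and the equality of Euler characteristics. In the two cases of the last statement the generic fiber is ordinary, so it remains to see that all global $1$-forms are closed.

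Suppose that $j\notin K^p$. A global form not lying in $\Omega^1_K$ would split the sequence
\[
0\to\O_{S_K}\otimes_K\Omega^1_K\to\Omega^1_{S_K}\to\Omega^1_{S_K/K}\to0 .
\]
The Kodaira--Spencer class of $S_K$ would then vanish, and this forces $dj=0$. So all global forms lie in $\Omega^1_K$, and they are closed.

If $S=E\times^GZ$, then $E$ acts faithfully on $S$ and, being an abelian variety, trivially on $H^0(S,\Omega^1_S)$. Let $\partial\neq0$ be an induced vector field and let $\omega$ be a global $1$-form. The Lie derivative of $\omega$ along $\partial$ is zero, and $\omega(\partial)$ is constant. By Cartan's formula, the contraction of $d\omega$ with $\partial$ vanishes. As $S$ is a surface, $d\omega=0$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:D} fails for $p=2$. Consider Igusa's surface $S=E\times^{\Z/2\Z}Z$ with $Z$ a supersingular elliptic curve. It lifts to $W(k)$, so its Hodge--de Rham spectral sequence degenerates by \cite[Corollaire 2.4]{DI}. However, $(\Pic^0_S)_{\rm inf}\cong Z[2]$ is unipotent by \cite[Section 5]{FMM}.
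\end{remark}

\end{document}
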